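\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}

\title{\bf Induced paths in signed graphons and\\
a short proof of the local Sidorenko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a bipartite graph with $m$ edges. How few copies of $F$ can
a large graph of given edge density contain? Sidorenko \cite{Sid}
conjectured that the asymptotic minimum is attained by a random graph.
A weaker form of the conjecture appears in the work of Simonovits
\cite{Sim}.

The question is most easily stated for functions. If $(A,B)$ is the
bipartition of $F$ and $W:[0,1]^2\to\R$ is bounded and measurable, then
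the {\it density of $F$ in $W$} is
\[
t(F,W)=\int_{[0,1]^{V(F)}}\ \prod_{\substack{uv\in E(F)\\ u\in A,\ v\in B}}
W(x_u,x_v)\,dx .
\]
The conjectured inequality is that $t(F,W)\ge1$ whenever $W\ge0$ and
$\int W=1$. It holds for trees and even cycles (see \cite{Sid}), for
cubes \cite{Hat}, and for graphs in which some node is joined to the
whole opposite class \cite{CFS}. A counterexample with 35 nodes and 66
edges has recently been announced \cite{OAI}.

Lov\'asz \cite{Lov} proved that the inequality holds near the constant
function for every simple bipartite graph: it suffices to assume in
addition that $W\le 2$ and that the cut norm of $W-1$ is at most
$2^{-8m}$. Fox and Wei \cite{FW} announced that the graphs with such a
local property, bipartite or not, are exactly the forests and the graphs
of even girth. (We have not seen their full proof. A quantitative
statement is quoted in \cite{KVW}.) Kr\'al', Volec and Wei \cite{KVW}
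used spectral methods to obtain a local result, with more uniform
bounds, for a special family of graphs.

The purpose of this paper is to give a short proof of Lov\'asz's
theorem. The proof also enlarges the radius from $2^{-8m}$ to
$2^{-4m-2}$ (Theorem \ref{THM:LOCAL}).

We keep the outer frame of \cite{Lov}. We put $U=W-1$, expand $t(F,W)$
as the sum of the densities $t(H,U)$ over the subgraphs $H$ of $F$, and
collect the complete bipartite terms by Bernoulli's inequality. The
difficulty is to show that the terms which are neither cycles nor
complete bipartite graphs are comparatively small. In \cite{Lov} this
takes some two dozen auxiliary statements. They include a theory of
hanging path systems, an induction on doubled trees, a long case
analysis with exceptional graphs, and separate estimates for graphs with
one endnode and with several.

We replace all of this by one estimate. In a connected subgraph $H$ we
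choose a single induced path, as a rule with as many nodes as a shortest
cycle of $H$, and we fix the variables outside it. The middle edge of
the path contributes the operator norm of $U$, which is small. Each half
of the path contributes at most the square root of the density of a
cycle or of a two-edge star. The only tool beyond Cauchy--Schwarz is
H\"older's inequality for Schatten norms. That inequality is a standard
device for graph densities (see \cite{Chen,Yue} for recent uses); as far
as we know, the reduction to one induced path is new.

\subsection{Notation}

All graphs are finite and simple. A {\it bigraph} is a bipartite graph
with a fixed ordered bipartition $(A,B)$, which its subgraphs inherit.
Isolated nodes do not affect densities, so we identify a subgraph with
its edge set and give it no isolated nodes. An {\it endnode} is a node
of degree $1$. The cycle of length $k$ is denoted by $C_k$.

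Let $I=[0,1]$. We write $\WW$ for the set of bounded measurable
functions $U:I^2\to\R$, and $\WW_1$ for the set of those with $|U|\le1$.
Symmetry is not assumed. We regard $U$ also as an operator on $L_2(I)$,
\[
(Uf)(x)=\int_I U(x,y)f(y)\,dy,
\]
whose adjoint has kernel $U^\top(x,y)=U(y,x)$. For a node $u$ of a
bigraph, put $U_u=U$ if $u\in A$ and $U_u=U^\top$ if $u\in B$. Then the
edge $uv$ contributes the factor $U_u(x_u,x_v)=U_v(x_v,x_u)$ to the
density.

\subsection{Norms}

Let $s_1\ge s_2\ge\dots\ge0$ be the singular values of $U\in\WW$. The
operator norm of $U$ is $\|U\|_\op=s_1$, and its {\it Schatten norms}
are $\|U\|_{S_p}=(\sum_i s_i^p)^{1/p}$. The adjoint has the same norms.
We have the familiar identities
\begin{equation}\label{EQ:TRACE}
\|U\|_{S_2}^2=\int_{I^2}U^2,\qquad
\|U\|_{S_{2r}}^{2r}=\operatorname{tr}\bigl((UU^\top)^r\bigr)=t(C_{2r},U)
\quad(r\ge2).
\end{equation}
In particular, even cycles have nonnegative density, and
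$\|U\|_\op\le1$ for $U\in\WW_1$.

H\"older's inequality for Schatten norms \cite[Chapter 2]{Simon} states
that
\[
\|XY\|_{S_p}\le\|X\|_{S_a}\|Y\|_{S_b}
\qquad\Bigl(1\le p,a,b\le\infty,\quad \frac1p=\frac1a+\frac1b\Bigr),
\]
where $S_\infty$ stands for the operator norm. Suppose that $r\ge2$ and
that $Q$ is a product, in any order, of $r$ operators from
$\{U,U^\top\}$ and any number of operators of norm at most $1$. Repeated
use of H\"older's inequality gives
\begin{equation}\label{EQ:HOLDER}
\|Q\|_{S_2}^2\le\|U\|_{S_{2r}}^{2r}=t(C_{2r},U).
\end{equation}

The {\it cut norm} is
$\|U\|_\square=\sup_{S,T\subseteq I}\bigl|\int_{S\times T}U\bigr|$,
the supremum being over measurable sets. If $U\in\WW_1$ and $H$ is a
bigraph with at least one edge, then
\begin{equation}\label{EQ:EDGE}
|t(H,U)|\le\|U\|_\op\qquad\text{and}\qquad |t(H,U)|\le4\|U\|_\square .
\end{equation}
To see these well-known bounds, fix all variables except those at the
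ends of one edge. What remains has the form
$\int\phi(x)U(x,y)\psi(y)\,dx\,dy$ with $|\phi|,|\psi|\le1$. Its
absolute value is clearly at most $\|U\|_\op$. It is also at most
$4\|U\|_\square$, because the positive and negative parts of $\phi$ and
$\psi$ are averages of indicator functions. Taking $H=C_4$, we get
\begin{equation}\label{EQ:CUT}
\|U\|_\op^4\le t(C_4,U)\le4\|U\|_\square\qquad(U\in\WW_1).
\end{equation}

\section{Density bounds for signed graphons}

Throughout this section we fix a bigraph $F$ and a function $U\in\WW_1$.
Call a subgraph of $F$ {\it basic} if it is a cycle, or a complete
bipartite graph with at least two edges. Set
\[
\sigma=\|U\|_\op\le 1,\qquad
M=\max\{|t(K,U)|:\ K\text{ is a basic subgraph of }F\},
\]
with $M=0$ if there are no basic subgraphs.

\subsection{Cycles and complete bipartite graphs}

The computation in our first lemma is taken from the proof of the main
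theorem of \cite{Lov}.

\begin{lemma}\label{LEM:BASIC}
The densities $t(K,U)$ of the basic subgraphs $K$ of $F$ have sum at
least $M$.
\end{lemma}

\begin{proof}
It suffices to partition these terms into groups so that the sum of each
group is at least the absolute value of each of its members. A cycle of
length at least $6$ has nonnegative density, and forms a group by
itself.

The other basic subgraphs are complete bipartite. Define the {\it base}
of a star to be the set consisting of its center, and the base of any
other complete bipartite subgraph to be its class in $A$. We group these
subgraphs by their base. Let $X$ be a base, and let $h\ge2$ be the
number of common neighbors of $X$ in $F$. The members of its group are
obtained by joining $X$ to any $j\ge2$ of these neighbors. Such a member
has density $\int_{I^X}\xi^j$, where
\[
\xi(x)=\int_I\ \prod_{u\in X}U_u(x_u,y)\,dy\in[-1,1].
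\]
Bernoulli's inequality gives $(1+\xi)^h\ge(1+\xi)(1+(h-1)\xi)$, and so
\[
\sum_{j=2}^h\binom hj\xi^j=(1+\xi)^h-1-h\xi\ge(h-1)\xi^2\ge\xi^2 .
\]
Thus the sum of the group is at least $\int\xi^2$, which is at least
$|\int\xi^j|$ for every $j\ge2$.
\end{proof}

\subsection{Induced paths}

The following observation is all the graph theory we need.

\begin{lemma}\label{LEM:PATH}
Let $H$ be a connected bigraph that is neither a cycle nor complete
bipartite.

\smallskip

{\rm (a)} If $H$ is a tree, then two of its endnodes are joined by an
induced path with at least $4$ nodes.

\smallskip

{\rm (b)} If $H$ has girth $2r$, then it contains an induced path with
$2r$ nodes.
\end{lemma}

\begin{proof}
(a) Since $H$ is not a star, a longest path will do.

(b) If $r=2$, choose two nonadjacent nodes in different classes. A
shortest path between them is induced and has at least $4$ nodes; take
the first four.

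If $r\ge3$, let $C=u_1\dots u_{2r}$ be a shortest cycle. It has no
chords. Since $H$ is connected and $H\ne C$, some node $w$ outside $C$
has a neighbor on $C$, say $u_1$. A second neighbor of $w$ on $C$ would
give a cycle of length at most $r+2<2r$. Hence $wu_1\dots u_{2r-1}$ is
an induced path.
\end{proof}

\subsection{The main bound}

\begin{lemma}\label{LEM:MAIN}
If $H$ is a connected subgraph of $F$ that is neither a cycle nor
complete bipartite, then $|t(H,U)|\le\sigma M$.
\end{lemma}

\begin{proof}
Let $P=v_1\dots v_k$ be the induced path of $H$ given by Lemma
\ref{LEM:PATH}, and let $j=\lfloor k/2\rfloor\ge2$. Write $U_i$ for
$U_{v_i}$, and write $z=(z_w)$ for the variables of the nodes of $H$
outside $P$. For fixed $z$, let $D_i$ be the operator of multiplication
by the function
\[
\phi_i(x)=\prod_{w\notin V(P),\ v_iw\in E(H)}U_i(x,z_w).
\]
Since $|\phi_i|\le1$, we have $\|D_i\|_\op\le1$. Integrating along $P$
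from its two ends towards the edge $v_jv_{j+1}$, we obtain the functions
\[
f_z=(U_jD_{j-1})\cdots(U_2D_1)\one,\qquad
g_z=(U_{j+1}D_{j+2})\cdots(U_{k-1}D_k)\one,
\]
where $\one$ is the constant function $1$ on $I$. Because $P$ is
induced, every edge of $H$ that meets $P$ is either an edge of $P$ or
occurs in exactly one $\phi_i$. Hence
\[
t(H,U)=\int c(z)\,\langle D_jf_z,\ U_jD_{j+1}g_z\rangle\,dz,
\]
where $c(z)\in[-1,1]$ is the product of the factors of the edges
disjoint from $P$. It follows that
\begin{equation}\label{EQ:SPLIT}
|t(H,U)|\le\sigma\int\|f_z\|_2\|g_z\|_2\,dz
\le\frac\sigma2\int\bigl(\|f_z\|_2^2+\|g_z\|_2^2\bigr)\,dz .
\end{equation}
We show that $\int\|f_z\|_2^2\,dz\le M$. The same argument, read from
the other end of $P$, applies to $g_z$, and the lemma then follows from
\eqref{EQ:SPLIT}.

\medskip

{\bf Case 1.} $v_1$ is an endnode of $H$. Then $D_1$ is the identity.
All the operators in $f_z$ have norm at most $1$, so
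$\|f_z\|_2^2\le\|U_2\one\|_2^2$. The right side is the density of the
star $v_1v_2v_3$, which is basic, and so it is at most $M$.

\medskip

{\bf Case 2.} $v_1$ is not an endnode of $H$. Then $P$ comes from Lemma
\ref{LEM:PATH}(b), so $H$ has girth $2r$ and $j=k-j=r$. Choose a
neighbor $w\ne v_2$ of $v_1$ in $H$. It lies outside $P$, since $P$ is
induced. It is adjacent to no $v_i$ with $2\le i\le r-1$, since this
would give a cycle of length at most $r$.

Fix all coordinates of $z$ except $z_w$. Then $D_2,\dots,D_{r-1}$ are
fixed operators, and $\phi_1(x)=\psi(x)U_1(x,z_w)$ for a fixed function
$\psi$ with $|\psi|\le1$. If $D$ denotes multiplication by $\psi$, then
$f_z(x)=Q(x,z_w)$, where $Q$ is the kernel of the operator
\[
(U_rD_{r-1})\cdots(U_3D_2)\,U_2DU_1 .
\]
This product has exactly $r$ factors from $\{U,U^\top\}$. By
\eqref{EQ:TRACE} and \eqref{EQ:HOLDER},
\[
\int_I\|f_z\|_2^2\,dz_w=\|Q\|_{S_2}^2\le t(C_{2r},U)\le M,
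\]
where the last step uses that a shortest cycle of $H$ is a basic
subgraph of $F$. Now integrate over the other coordinates of $z$.
\end{proof}

\section{The local Sidorenko theorem}

Since $2^{-8m}\le2^{-4m-2}$ for $m\ge1$, and the case $m=0$ is trivial,
the following statement contains the main theorem of \cite{Lov}.

\begin{theorem}\label{THM:LOCAL}
Let $F$ be a simple bigraph with $m$ edges. If $W\in\WW$ satisfies
$\int W=1$, $0\le W\le2$ and $\|W-1\|_\square\le2^{-4m-2}$, then
$t(F,W)\ge1$.
\end{theorem}

\begin{proof}
Put $U=W-1$, so that $U\in\WW_1$ and $\int U=0$, and let $\sigma$ and
$M$ be as in the previous section. Multiplying out the factors $1+U$, we
get
\[
t(F,W)=\sum_H t(H,U),
\]
where $H$ runs over the $2^m$ subgraphs of $F$. The empty subgraph
contributes $1$, a single edge contributes $0$, and the basic subgraphs
together contribute at least $M$ by Lemma \ref{LEM:BASIC}.

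Every other subgraph $H$ satisfies $|t(H,U)|\le\sigma M$. If $H$ is
connected, this is Lemma \ref{LEM:MAIN}. Otherwise write $H$ as the
disjoint union of a component $H_1$ and a nonempty graph $H_2$. Then
$|t(H_1,U)|\le M$, because $H_1$ is a single edge, or is basic, or is
covered by Lemma \ref{LEM:MAIN}. Also $|t(H_2,U)|\le\sigma$ by
\eqref{EQ:EDGE}. The density of $H$ is the product of these two
densities.

Altogether,
\begin{equation}\label{EQ:FINAL}
t(F,W)\ge1+(1-2^m\sigma)M .
\end{equation}
By \eqref{EQ:CUT} we have $\sigma\le2^{-m}$, and the theorem follows.
\end{proof}

\subsection{Variations}

The cut norm was used only in the last line of the proof, so
\eqref{EQ:FINAL} holds for every $W\in\WW$ with $\int W=1$ and
$0\le W\le2$. This gives a spectral form of the theorem, together with a
stability estimate.

\begin{theorem}\label{THM:SPECTRAL}
Let $F$ be a simple bigraph with $m$ edges, and let $W\in\WW$ satisfy
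$\int W=1$ and $0\le W\le2$.

\smallskip

{\rm (a)} If $\|W-1\|_\op\le2^{-m}$, and in particular if
$t(C_4,W-1)\le2^{-4m}$, then $t(F,W)\ge1$.

\smallskip

{\rm (b)} If $\|W-1\|_\op\le2^{-m-1}$ and $F$ contains a cycle of length
$2r$, then
\[
t(F,W)\ge1+\tfrac12\|W-1\|_\square^{2r}.
\]
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{EQ:FINAL} and \eqref{EQ:CUT}. For (b), use
\eqref{EQ:FINAL} and
$M\ge t(C_{2r},U)\ge\sigma^{2r}\ge\|U\|_\square^{2r}$, where $U=W-1$.
\end{proof}

The $C_4$ version of (a) is mentioned in \cite{Lov}. Part (b) is a
quantitative form, for bigraphs, of the local forcing property announced
in \cite{FW}.

Finally, let $H$ be a connected bigraph of girth $2r$ with no endnodes,
which is neither a cycle nor complete bipartite. Then only Case 2 occurs
in the proof of Lemma \ref{LEM:MAIN}, and that proof gives, for every
$U\in\WW_1$,
\[
|t(H,U)|\le\|U\|_\op\,t(C_{2r},U)\le t(C_4,U)^{1/4}\,t(C_{2r},U).
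\]
For connected graphs, the bound by the last expression is the main lemma
of \cite{Lov}.

\end{document}
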